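\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Local Gauge Invariants in Second-order Perturbation Theory\\[1ex]
\large Generators on backgrounds with Killing vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The gauge invariant variables of [K.~Nakamura, Prog.\ Theor.\ Phys.\ {\bf 113} (2005), 481] rest on an assumed decomposition of the linear metric perturbation. We drop this assumption and study the algebra of all gauge invariants that are polynomials in the first- and second-order metric perturbations and their derivatives at a point. Let $s$ be the dimension of the orbits of the local Killing vectors. We prove that this algebra is generated in bounded perturbative order if and only if $s\le1$, and that the second-order perturbation cannot enter an invariant of order less than $s+2$. Both results hold for one or two parameters, off shell and for vacuum perturbations. Hence the finite generating sets known at linear order on the Minkowski, Friedmann, Schwarzschild and Kerr backgrounds have no second-order counterpart. For one-parameter perturbations of Kerr we find a new determinantal generator at every order $3j+1$, and we prove that these determinants give all local invariants up to time derivatives. For off-shell perturbations up to order $n$, the criterion becomes $s(n-1)\le1$.
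\end{abstract}

\section{Introduction}
\label{sec:intro}

Most predictions of general relativity for realistic systems are obtained by perturbing a known solution. Several of them, such as nonlinear ringdown and the gravitational self-force in extreme-mass-ratio inspirals, require the second order. The perturbations depend on how the points of the physical spacetime are matched with those of the background. Only combinations that are independent of this choice have a physical meaning, so one would like to know all such combinations.

A general construction was given by Nakamura \cite{N03,N05}, building on the work of Stewart and Walker \cite{SW} and of Bruni et al.\ \cite{BMMS,BGS}. It assumes that the linear metric perturbation splits as $h=\cH+\Lie_Xg$, where $\cH$ is invariant and $X\to X+\xi$ under the gauge transformation generated by $\xi$. From this it produces gauge invariant forms of the second-order metric, curvatures and Einstein equations in the two-parameter theory. The recursion to higher orders was examined in Ref.~\cite{N14}. The assumption cannot hold literally if $\xi$ may be a Killing vector, because such a $\xi$ leaves $h$ unchanged. In applications one imposes further conditions, and the resulting variables are in general nonlocal \cite{CL,SPW}.

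Local invariants, by contrast, are well understood at linear order. Khavkine \cite{Kh} showed that on any regular background they are generated by finitely many invariants and their derivatives, and he gave the generators for Friedmann and Schwarzschild spacetimes. The generators for Kerr were found by Aksteiner and B\"ackdahl \cite{AB} and proved complete in Ref.~\cite{AABKW}. Much less is known beyond linear order. A local linear observable cannot in general be corrected to a local invariant at the next order \cite{DG,FMP}. Clarkson \cite{Cl} constructed local higher-order invariants in cosmology from tensors that vanish at lower orders, without addressing completeness. To our knowledge, it has not been decided whether the local second-order invariants have a finite generating set.

The purpose of this paper is to answer this question on an arbitrary background, without the assumption of Refs.~\cite{N03,N05}. The answer depends only on the dimension $s$ of the Killing orbits (Theorem~\ref{thm:main}). For $s=0$, Nakamura's variables can be chosen local, and they generate all invariants. For $s=1$, generators of bounded order still suffice. For $s\ge2$, new generators appear at arbitrarily high order, although only the first- and second-order perturbations are involved. On the Kerr background we write these generators down and prove their completeness up to time derivatives (Theorem~\ref{thm:kerr}). We also treat perturbations beyond second order (Theorem~\ref{thm:higher}).

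The mechanism comes from classical invariant theory. On finitely many Fourier modes, the gauge freedom that survives at second order is the group action used by Nagata in his solution of Hilbert's fourteenth problem \cite{Nag}. For a two-dimensional group, Castravet and Tevelev \cite{CT} proved that its invariants are generated by determinants of odd size. Our Kerr generators are the differential analogues of their determinants. Their theorem concerns finitely many fixed modes, and we do not use it in the proofs.

The paper is organized as follows. In \S\ref{sec:framework} we define local invariants and reduce their gauge invariance to an action of the Killing algebra. In \S\ref{sec:generators} we derive the results on generators. Section~\ref{sec:summary} contains a summary and a discussion of their scope. Two technical lemmas are proved in the appendices. The background $(\mathcal M_0,g_{ab})$ is a smooth Lorentzian manifold of dimension $m\ge4$, and curvature conventions follow Ref.~\cite{Wald}.

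\section{Local variables and the gauge degree of freedom}
\label{sec:framework}

\subsection{What is a ``local'' gauge invariant?}

We expand the pulled-back metric as $\bar g=g+h_1+\frac12h_2+\cdots$, where
\begin{equation}
h_1=\epsilon\,{}^{(1,0)}h+\lambda\,{}^{(0,1)}h,\qquad
h_2=\epsilon^2\,{}^{(2,0)}h+2\epsilon\lambda\,{}^{(1,1)}h+\lambda^2\,{}^{(0,2)}h .
\end{equation}
If the generators are collected in the same way, the two-parameter gauge transformation rules \cite{BGS,N05} read
\begin{equation}
\label{eq:gauge}
h_1\to h_1+\Lie_{\xi_1}g,\qquad
h_2\to h_2+2\Lie_{\xi_1}h_1+(\Lie_{\xi_2}+\Lie_{\xi_1}^2)g .
\end{equation}
The one-parameter case is obtained by putting $\epsilon=1$ and $\lambda=0$.

We fix a point $o$ and replace every field by its formal Taylor series at $o$. We treat two cases together. In the \emph{off-shell} case the perturbations are arbitrary. In the \emph{vacuum} case the background satisfies $R_{ab}=\Lambda g_{ab}$, and the perturbations solve the expansion of this equation,
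\begin{equation}
\label{eq:einstein}
\cE'h_1=0,\qquad \cE'h_2+\cE''(h_1,h_1)=0 .
\end{equation}

A \emph{local gauge invariant} is a polynomial in finitely many Taylor coefficients of the ${}^{(p,q)}h$ that is unchanged by (\ref{eq:gauge}) for all $\xi_1,\xi_2$. In the vacuum case polynomials are regarded as functions on the solutions of (\ref{eq:einstein}). The invariants form an algebra $\cA$. It is graded by the \emph{order}, for which each coefficient of ${}^{(p,q)}h$ counts $p+q$.

We say that $\cA$ is \emph{generated in bounded order} if its elements of order at most some fixed number generate it. Differentiating an invariant field does not change its order. Therefore, if $\cA$ is generated by a finite list of invariant fields and all their derivatives, it is generated in bounded order.

Let $\kk$ be the finite-dimensional Lie algebra of series $K$ with $\Lie_Kg=0$, and put
\begin{equation}
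s:=\dim\{K(o):K\in\kk\}.
\end{equation}
We call $o$ \emph{regular} if all elements of $\kk$ come from Killing fields near $o$, and the orbits of these fields have constant dimension there. The regular points contain an open dense set \cite{Nom}. At a regular point, $s=0$ implies $\kk=0$. Also, $s=1$ implies $\dim\kk=1$, because $K\neq0$ and $fK$ are both Killing only for constant $f$. At generic points, $s=2$ for Kerr, $s=3$ for Schwarzschild and for Friedmann spacetimes of nonconstant curvature, and $s=4$ for Minkowski and (anti-)de~Sitter.

\subsection{Linear order}

We call a linear map between spaces of series \emph{local} if each coefficient of its value depends on finitely many coefficients of its argument. A space of series is the full dual of its space of local linear functionals, and local maps are the transposes of linear maps between these spaces of functionals. By linear algebra, every local map $T$ therefore has a local generalized inverse $T^-$, with $TT^-T=T$ and $T^-TT^-=T^-$.

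Let $X[\,\cdot\,]$ be a generalized inverse of $\xi\mapsto\Lie_\xi g$. Then
\begin{equation}
\label{eq:X}
X[\Lie_\xi g]=\xi-\kappa(\xi),\qquad \cH[h]:=h-\Lie_{X[h]}g,
\end{equation}
where $\kappa$ is a projection onto $\kk$. The map $\cH$ annihilates exactly the pure gauge perturbations, and $X[\cH[h]]=0$. Equation (\ref{eq:X}) replaces the assumed decomposition of Ref.~\cite{N05}, and it reduces to that decomposition when $\kk=0$.

Let $\cS$ be the space of all symmetric tensors in the off-shell case, and let $\cS=\ker\cE'$ in the vacuum case. Let $V$ be the quotient of $\cS$ by the pure gauge perturbations. The local linear functionals on $V$ form the space $N$ of \emph{linear invariants}, and $V=N^*$. Each $K\in\kk$ acts on $V$ by the Lie derivative, which we also write as $K$. It acts on $N$ by $\phi\mapsto\phi K$.

We introduce the ring of symbols
\begin{equation}
\cR:=\R[k_a]\quad\text{(off shell)},\qquad \cR:=\R[k_a]/(g^{ab}k_ak_b)\quad\text{(vacuum)}.
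\end{equation}
Since $m\ge3$, the ring $\cR\otimes\C$ is a domain, and so are the tensor powers of $\cR$. The following facts are proved in Appendix~\ref{app:formal}.

\begin{lemma}
\label{lem:symbol}
\begin{enumerate}
\item[(i)] $N\neq0$. It has an increasing filtration, indexed by the nonnegative integers, for which $\phi\mapsto\phi K$ has degree one. The associated graded space embeds in a free $\cR$-module, and there this map becomes multiplication by $K^a(o)k_a$.
\item[(ii)] If $\kk$ is abelian with basis $K_1,K_2$ and $s=2$, then $N$ is a projective $\R[K_1,K_2]$-module.
\item[(iii)] In the vacuum case, $\cE''(h,h)$ lies in the image of $\cE'$ for every $h\in\cS$.
\end{enumerate}
\end{lemma}

By (i), a Killing vector with $K(o)\neq0$ raises the filtration degree of each nonzero $\phi$ by exactly one. It is thus injective on $N$, and it preserves no nonzero finite-dimensional subspace of $N$.

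\subsection{Second order}

In the vacuum case we put $B:=-(\cE')^-\cE''$. By Lemma~\ref{lem:symbol}(iii), $h_2=B(h_1,h_1)$ is a particular solution of (\ref{eq:einstein}). In the off-shell case we put $B:=0$. Following Ref.~\cite{N05}, we set
\begin{equation}
X_1:=X[h_1],\qquad \cH_1:=\cH[h_1],\qquad
\widehat\cH_2:=h_2-2\Lie_{X_1}h_1+\Lie_{X_1}^2g .
\end{equation}
The pair $(\cH_1,\widehat\cH_2)$ is the transform of $(h_1,h_2)$ by $\xi_1=-X_1$, $\xi_2=0$. Hence we may define the classes
\begin{equation}
u_1:=[\cH_1]\in V,\qquad u_2:=[\widehat\cH_2-B(\cH_1,\cH_1)]\in V .
\end{equation}
With two parameters, $u_1$ and $u_2$ are $V$-valued linear and quadratic forms in $(\epsilon,\lambda)$.

\begin{proposition}
\label{prop:reduction}
The algebra $\cA$ consists of the polynomials in the variables $\phi(u_1)$, $\phi(u_2)$, $\phi\in N$, that are invariant under
\begin{equation}
\label{eq:residual}
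u_1\to u_1,\qquad u_2\to u_2+2Ku_1\qquad(K\in\kk).
\end{equation}
With two parameters, the variables are the coefficients of these forms, and $K$ is a $\kk$-valued linear form in $(\epsilon,\lambda)$.
\end{proposition}

\begin{proof}
Put $K=\kappa(\xi_1)$. Under (\ref{eq:gauge}) we have $X_1\to X_1+\xi_1-K$, and $\cH_1$ is unchanged. Writing $\widehat\cH_2=h_2-2\Lie_{X_1}\cH_1-\Lie_{X_1}^2g$ and using $\Lie_Kg=0$, we find
\begin{equation}
\widehat\cH_2\to\widehat\cH_2+2\Lie_K\cH_1+\Lie_\sigma g,\qquad
\sigma=\xi_2+[\xi_1,X_1]+[K,X_1+\xi_1].
\end{equation}
This gives (\ref{eq:residual}), and every $K$ occurs, by taking $\xi_1=K$. So an invariant polynomial in $u_1,u_2$ belongs to $\cA$.

Conversely, any $(u_1,u_2)$ is realized by the perturbation
\[
h_1=\cH[u_1],\qquad h_2=\cH[u_2]+B(h_1,h_1),
\]
whose Taylor coefficients are polynomials in the stated variables. Every perturbation with the same $(u_1,u_2)$ is brought to this form by $\xi_1=-X_1$ and a suitable $\xi_2$. An element of $\cA$ therefore equals its value on this representative.
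\end{proof}

Working at a single point loses nothing at generic points. Invariance of a polynomial of given order and given number of derivatives is a finite linear system whose coefficients depend smoothly on $o$. In the vacuum case the system is taken modulo finitely many derivatives of (\ref{eq:einstein}). This is legitimate because those equations generate a linear ideal in the variables $h_1$ and $h_2-B(h_1,h_1)$. There are countably many such systems, and each has locally constant rank on an open dense set. Thus, for $o$ in a dense $G_\delta$ set, every element of $\cA$ is the value at $o$ of an invariant differential polynomial with smooth coefficients. The negative results below therefore also apply to invariant fields.

\section{Generators of the local gauge invariants}
\label{sec:generators}

Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $o$ be a regular point. The following hold for one or two parameters, both off shell and in vacuum.
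\begin{enumerate}
\item[(a)] Every invariant of order less than $s+2$ is a polynomial in linear invariants of $h_1$. Some invariant of order at most $\dim\kk+2$ depends on $h_2$.
\item[(b)] The algebra $\cA$ is generated in bounded order if and only if $s\le1$.
\end{enumerate}
\end{theorem}

We first derive restrictions on the degrees of an invariant (\S\ref{sec:degrees}). We then construct invariants that come arbitrarily close to violating one of them (\S\ref{sec:determinants}). The cases $s\le1$ are settled in \S\ref{sec:small}. Each step is carried out for one parameter and then extended to two.

\subsection{Restrictions on the degrees}
\label{sec:degrees}

We say that a polynomial has bidegree $(d_1,d_2)$ if it is homogeneous of degree $d_1$ in $u_1$ and $d_2$ in $u_2$. Its order is then $d_1+2d_2$. The generators of (\ref{eq:residual}) shift the bidegree by $(1,-1)$, so the bihomogeneous components of an invariant are invariant.

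\begin{lemma}
\label{lem:degrees}
Let $f\neq0$ be a one-parameter invariant of bidegree $(d_1,d_2)$ with $d_2\ge1$. Then $d_1\ge s$. If $s\ge2$, then also $d_1>d_2$.
\end{lemma}

\begin{proof}
Put $d=d_1+d_2$. Let $\Omega$ be the space of polynomials in $y_1,\dots,y_d$ of degree at most one in each variable. By polarization, $f$ is a nonzero tensor
\[
P\in(N\oplus N)^{\otimes d}=N^{\otimes d}\otimes\Omega ,
\]
where $y_i$ indicates that the $i$th factor is evaluated on $u_2$. Invariance means that $\sum_iK^{(i)}\partial_{y_i}P=0$, where $K^{(i)}$ acts on the $i$th factor.

We take the leading part of $P$ for the total filtration of $N^{\otimes d}$. By Lemma~\ref{lem:symbol}(i), its coefficients lie in a free $\cR^{\otimes d}$-module, and we keep one nonzero component. This gives a nonzero $P_0\in\mathbb F\otimes\Omega$ of degree $d_2$ in $y$, where $\mathbb F$ is the fraction field of $\cR^{\otimes d}$. Choose $K_1,\dots,K_s$ independent at $o$. Then
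\begin{equation}
\label{eq:symbol}
E_\alpha P_0=0,\qquad E_\alpha:=\sum_{i=1}^dz_{\alpha i}\,\partial_{y_i},\qquad z_{\alpha i}:=K_\alpha^a(o)\,k^{(i)}_a .
\end{equation}
Any $s$ or fewer columns of the $s\times d$ matrix $(z_{\alpha i})$ are independent over $\mathbb F$. This holds in the vacuum case too, because null covectors span the cotangent space.

Take a monomial that occurs in $P_0$ and delete one of its variables. The coefficient of the resulting monomial in (\ref{eq:symbol}) is a nontrivial relation among $d_1+1$ columns. Hence $d_1\ge s$.

Now let $s\ge2$. On $\Omega$, let $\mathsf e_i=\partial_{y_i}$, let $\mathsf f_i$ be multiplication by $y_i$ modulo $y_i^2$, and let $\mathsf h_i=[\mathsf e_i,\mathsf f_i]=1-2y_i\partial_{y_i}$. The operators
\begin{equation}
E_1,\qquad F:=\sum_iz_{1i}^{-1}\mathsf f_i,\qquad H:=\sum_i\mathsf h_i
\end{equation}
form an $\mathfrak{sl}_2$ triple. The vector $P_0$ is a highest weight vector of weight $d_1-d_2$, so $d_1\ge d_2$. If equality holds, then $FP_0=0$, and $P_0$ is also annihilated by
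\begin{equation}
[E_2,F]=\sum_it_i\,\mathsf h_i,\qquad t_i:=z_{2i}/z_{1i}.
\end{equation}
This operator is diagonal with eigenvalues $\sum_i\pm t_i$. None of them vanishes, because $t_i$ is a nonconstant function of $k^{(i)}$ alone. This contradicts $P_0\neq0$.
\end{proof}

For one parameter, the first claim of Theorem~\ref{thm:main}(a) follows at once. For two parameters, consider (\ref{eq:residual}) with $K=\epsilon K'$. Up to constant factors, it shifts $({}^{(2,0)}u,{}^{(1,1)}u)$ by $K'({}^{(1,0)}u,{}^{(0,1)}u)$, and it fixes ${}^{(0,2)}u$. We apply the proof above, with $N\oplus N$ in place of $N$, to the coefficient of each monomial in ${}^{(0,2)}u$. It shows that an invariant containing ${}^{(2,0)}u$ or ${}^{(1,1)}u$ has order at least $s+2$. Exchanging $\epsilon$ and $\lambda$ covers ${}^{(0,2)}u$.

\subsection{Determinantal invariants}
\label{sec:determinants}

Assume $s\ge1$. Let $Y_j\subset\operatorname{End}V$ be the span of all products of $j$ elements of $\kk$, with $Y_0=\R\,\mathrm{id}$ and $Y_{-1}=0$. Put $r_j=\dim Y_j$. Choose a basis $D_l$ of $Y_j$ and a basis $D'_l$ of $Y_{j-1}$. For linear invariants $\phi_A$, $1\le A\le r_j+r_{j-1}$, define
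\begin{equation}
\label{eq:Delta}
\Delta_j:=\det\Big(\phi_A(D_1u_1),\dots,\phi_A(D_{r_j}u_1),\ \phi_A(D'_1u_2),\dots,\phi_A(D'_{r_{j-1}}u_2)\Big),
\end{equation}
where $A$ labels the rows. Since $D'_lK\in Y_j$, the transformation (\ref{eq:residual}) only adds combinations of the first $r_j$ columns to the others. Thus $\Delta_j$ is a local gauge invariant of bidegree $(r_j,r_{j-1})$.

\begin{lemma}
\label{lem:nonzero}
For every $j\ge0$, the $\phi_A$ can be chosen so that $\Delta_j\neq0$.
\end{lemma}

\begin{proof}
We first show that no nonzero element of $U:=Y_0+\dots+Y_j$ has finite rank. The elements of finite rank form a finite-dimensional space $I$, and $[K,I]\subset I$ for $K\in\kk$. The functionals $\phi D$, with $\phi\in N$ and $D\in I$, span a finite-dimensional space. This space is $K$-stable, because $\phi DK=(\phi K)D-\phi[K,D]$. By the remark after Lemma~\ref{lem:symbol}, it is zero. Hence $I=0$.

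The next step is an argument due to Amitsur \cite{Am}. Let $T_l:V\oplus V\to V$ run over the maps $u\mapsto D_lu_1$ and $u\mapsto D'_lu_2$. Choose $u$ so that the span $V_0$ of the $T_lu$ has maximal dimension. Suppose that $Tu=0$ for a nontrivial combination $T$ of the $T_l$. Then $Tv\in V_0$ for every $v$, since otherwise the span at $u+tv$ would be larger for small $t\neq0$. So $T$ has finite rank, which contradicts the first step.

The vectors $T_lu$ are therefore independent. Since $N$ separates the points of $V$, we can choose the $\phi_A$ so that $\Delta_j(u)\ne0$.
\end{proof}

The invariant $\Delta_1$ depends on $h_2$ and has order $r_1+2\le\dim\kk+2$. This completes Theorem~\ref{thm:main}(a) for $s\ge1$, because a one-parameter invariant is also a two-parameter invariant.

Now let $s\ge2$, and suppose that the one-parameter algebra is generated in bounded order. The generators may be taken bihomogeneous and nonconstant, and they have only finitely many bidegrees. By Lemma~\ref{lem:degrees}, there is a number $\theta$ with $0<\theta<1$ such that
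\begin{equation}
\label{eq:slope}
d_2\le\theta\,d_1
\end{equation}
for all generators. This inequality passes to products, so it holds for every nonzero bihomogeneous invariant. Applied to $\Delta_j$, it gives $r_j\ge\theta^{-j}$. But the Poincar\'e--Birkhoff--Witt theorem gives $r_j\le\binom{j+\dim\kk}{\dim\kk}$, which is a polynomial in $j$. This is a contradiction.

Setting ${}^{(0,1)}h={}^{(1,1)}h={}^{(0,2)}h=0$ maps the two-parameter algebra onto the one-parameter algebra and preserves the order. So the two-parameter algebra is not generated in bounded order either.

\subsection{Backgrounds with at most one Killing vector}
\label{sec:small}

If $s=0$, then $\kk=0$. By Proposition~\ref{prop:reduction}, $\cA$ is the polynomial algebra on the linear invariants evaluated on $u_1$ and $u_2$. It is generated in orders one and two, and $\phi(u_2)$ depends on $h_2$.

Let $s=1$, so that $\kk=\R K$, and let $\phi_A$ be a basis of $N$. Since $K$ is injective on $N$, the variables
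\begin{equation}
l_A:=\phi_A(Ku_1),\qquad q_A:=\phi_A(u_2)
\end{equation}
are independent. We complete them to a coordinate system by further linear invariants of $u_1$, which do not transform. The gauge action is then
\begin{equation}
\label{eq:one}
l_A\to l_A,\qquad q_A\to q_A+c\,l_A .
\end{equation}

For one parameter, $c$ is a number. The invariants of (\ref{eq:one}) are the $SL_2$ invariants of the vectors $(l_A,q_A)$ together with one extra vector \cite{Gr}. By the first fundamental theorem for $SL_2$ \cite{Weyl}, they are generated by the $l_A$ and the $l_Aq_B-l_Bq_A$. Thus $\cA$ is generated by the invariants $\Delta_0$ and $\Delta_1$, of orders one and three.

For two parameters, $c$ and $l_A$ are binary linear forms and $q_A$ is a binary quadratic form. By Lemma~\ref{lem:additive}(i) of Appendix~\ref{app:additive}, the invariants of finitely many pairs $(l_A,q_A)$ form a finitely generated algebra. Each pair spans a five-dimensional representation. Weyl's polarization theorem \cite{Weyl}, which holds for any group in characteristic zero, says that the invariants of any number of pairs are generated by polarizations of the invariants of five pairs. Polarization preserves the degree, so $\cA$ is generated in bounded order. This completes the proof of Theorem~\ref{thm:main}.

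\subsection{The Kerr background}
\label{sec:kerr}

We now take one parameter, and we assume that $\kk$ is abelian with $\dim\kk=s=2$. The main example is a point off the axis of a rotating Kerr black hole, with $K_1=\partial_t$ and $K_2=\partial_\varphi$. By Lemma~\ref{lem:symbol}(ii), the operators $K_1^{j-l}K_2^l$ form a basis of $Y_j$. So (\ref{eq:Delta}) is the $(2j+1)\times(2j+1)$ determinant
\begin{equation}
\label{eq:kerr}
\Delta_j=\det\Big(\phi_A(K_1^{j-l}K_2^lu_1)\big|_{0\le l\le j},\ \ \phi_A(K_1^{j-1-l}K_2^lu_2)\big|_{0\le l\le j-1}\Big).
\end{equation}

\begin{theorem}
\label{thm:kerr}
Under these assumptions the following hold, both off shell and in vacuum.
\begin{enumerate}
\item[(a)] A nonzero $\Delta_j$ has order $3j+1$ and is not a polynomial in invariants of lower order. Such $\Delta_j$ exist for every $j\ge0$. The lowest order at which an invariant depends on $h_2$ is four.
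\item[(b)] For every $f\in\cA$ there is an integer $q$ such that $f(K^qu_1,K^qu_2)$ is a polynomial in the determinants (\ref{eq:kerr}), for every $K\in\kk$ and in particular for $K=\partial_t$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{lem:degrees}, every nonconstant bihomogeneous invariant has $d_1-d_2\ge1$. A product of two or more of them has $d_1-d_2\ge2$, whereas $\Delta_j$ has bidegree $(j+1,j)$. The other claims are Lemma~\ref{lem:nonzero} and Theorem~\ref{thm:main}(a).

(b) Write $z_1,z_2$ for the action of $K_1,K_2$. By Lemma~\ref{lem:symbol}(ii), $N$ is a direct summand of a free module $C\otimes\R[z_1,z_2]$. The projection onto $N$ commutes with $\kk$ and maps determinants to determinants, so we may assume that $N$ is this free module.

Let $S^\delta$ be the space of binary forms of degree $\delta$ in $z_1,z_2$, with $S^\delta=0$ for $\delta<0$. Put
\begin{equation}
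\label{eq:W}
W_\delta:=S^\delta x\oplus S^{\delta-1}y ,
\end{equation}
where $x$ and $y$ indicate evaluation on $u_1$ and $u_2$. The space of variables is $C\otimes\bigoplus_\delta W_\delta$. The gauge group is the additive group $G=S^1$ of linear forms, acting by
\begin{equation}
\label{eq:G}
x\to x,\qquad y\to y+c(z)\,x .
\end{equation}
It preserves each $W_\delta$. By polarization, $f$ is a finite sum of images of $G$-invariant tensors $P\in W_{\delta_1}\otimes\dots\otimes W_{\delta_d}$, where the $i$th factor is mapped to the variables by $w\mapsto c_i\otimes w$ for some $c_i\in C$.

Take $q\ge1$ at least as large as all the $\delta_i$ that occur. Multiplying the $i$th factor of $P$ by $K^{q-\delta_i}$ gives an invariant in $W_q^{\otimes d}\subset\Sym(W_q^{\oplus d})$. By Lemma~\ref{lem:additive}(ii), it is a polynomial in the determinants (\ref{eq:hankel}). Now map the $i$th copy of $W_q$ to the variables by $w\mapsto c_i\otimes K^{\delta_i}w$. This takes those determinants to determinants of the form (\ref{eq:kerr}). Altogether every factor has been multiplied by $K^q$, so summing over the tensors $P$ gives $f(K^qu_1,K^qu_2)$.
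\end{proof}

As a check, an invariant of order four can be written directly in terms of curvature. Let $\hat r[\bar g]$ and $\hat\chi[\bar g]$ be functions of the two quadratic Weyl scalars that reduce to $r$ and $\chi=a\cos\theta$ on the background. Let $S_A[\bar g]$, $A=0,1,2$, be curvature scalars that vanish on the background. In the coordinates $(t,r,\chi,\varphi)$, put
\begin{equation}
\Sigma_A:={}^{(2)}S_A-2\big({}^{(1)}\hat r\,\partial_r+{}^{(1)}\hat\chi\,\partial_\chi\big){}^{(1)}S_A .
\end{equation}
A gauge transformation fixes ${}^{(1)}S_A$ and adds $2(\xi_1^t\partial_t+\xi_1^\varphi\partial_\varphi){}^{(1)}S_A$ to $\Sigma_A$. Hence
\begin{equation}
\det\big(\partial_t{}^{(1)}S_A,\ \partial_\varphi{}^{(1)}S_A,\ \Sigma_A\big)
\end{equation}
is invariant. For $S_A=\Box^AR$ it is nonzero off shell, by the argument at the end of the next subsection.

\subsection{Higher orders}
\label{sec:higher}

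Finally, we consider off-shell perturbations $\bar g=g+\sum_{l=1}^n\epsilon^lh_l$, with the factorials absorbed in the $h_l$. The gauge transformations are $\bar g\to\exp(\Lie_\xi)\bar g$ modulo $\epsilon^{n+1}$, where $\xi=\sum_{l\ge1}\epsilon^l\xi_l$. Let $\cA_n$ be the algebra of local invariants, in which $h_l$ has order $l$.

\begin{theorem}
\label{thm:higher}
There is an open dense set of points at which, for every $n\ge2$, the algebra $\cA_n$ is generated in bounded order if and only if $s(n-1)\le1$.
\end{theorem}

\begin{proof}
We work at regular points. The case $n=2$ is Theorem~\ref{thm:main}. If $s=0$, the conditions $X[h_l]=0$ determine $\xi_1,\dots,\xi_n$ successively, uniquely and locally. This is the recursion of Refs.~\cite{N03,N14}. The Taylor coefficients of the perturbations in this gauge generate $\cA_n$, and they have order at most $n$.

Let $s\ge1$ and $n\ge3$. For a nonzero invariant of order $w>0$, let $d$ be the lowest degree of a monomial in it. We claim that
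\begin{equation}
\label{eq:slope-n}
2w<(n+1)\,d .
\end{equation}
Take $K\in\kk$ with $K(o)\ne0$. The generators $\epsilon K$ and $\epsilon^2K$ act linearly on the $h_l$, so they preserve the part of degree $d$. As in Lemma~\ref{lem:degrees}, this part gives a nonzero $P_0\in\mathbb F\otimes(\R^n)^{\otimes d}$ annihilated by
\[
E=\sum_iz_i\mathsf e_i,\qquad E'=\sum_iz_i\mathsf e_i^2,\qquad z_i=K^a(o)k_a^{(i)} .
\]
Here $\R^n$ is the irreducible $\mathfrak{sl}_2$ module in which the basis vector indicating $h_l$ has weight $n+1-2l$, and $\mathsf e$ lowers $l$ by one. So $P_0$ is a highest weight vector of weight $(n+1)d-2w\ge0$.

Suppose that this weight is zero. Then $P_0$ is annihilated by $F=\sum_iz_i^{-1}\mathsf f_i$, and hence by
\begin{equation}
[F,[F,E']]=\sum_iz_i^{-1}\big(3\mathsf h_i^2-n^2+1\big).
\end{equation}
The $z_i^{-1}$ are linearly independent over $\R$. Therefore every factor of every monomial of $P_0$ has weight $\pm\mu$, where $3\mu^2=n^2-1$ and so $\mu>1$. The total weight is zero, so some factor has weight $-\mu$. Raising it gives a monomial with one factor of weight $2-\mu\neq\pm\mu$, and no other term of $EP_0$ can cancel this monomial. This contradiction proves (\ref{eq:slope-n}).

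If $\cA_n$ were generated in bounded order, then $w/d$ would be bounded away from $(n+1)/2$, as in (\ref{eq:slope}). It remains to construct invariants with $w/d\to(n+1)/2$.

Put $I_b=\Box^bR$. On an open dense set, the maps $(I_0,\dots,I_b)$, $b\le m$, have locally constant rank on the background. Near a point of this set, some $I_b$ is a smooth function $\Phi(I_0,\dots,I_{b-1})$, which is a constant if $b=0$. The scalar
\[
T[\bar g]:=I_b[\bar g]-\Phi(I_0[\bar g],\dots,I_{b-1}[\bar g])
\]
vanishes on the background. On perturbations $h=\psi g$, its linearization has principal part $(1-m)\Box^{b+1}\psi$, so the linearization is onto on Taylor series.

Fix an integer $J\ge0$ and an integer $L$ with $2L>J+n$. Put $S_A=\bar\Box^{AL}T[\bar g]$ for $A=0,1,\dots$. Form the square matrix whose rows are labelled by $A$ and whose columns are
\begin{equation}
\partial^\alpha\,{}^{(l)}S_A(o),\qquad 1\le l\le n,\quad|\alpha|\le J+n-l .
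\end{equation}
A gauge transformation adds to ${}^{(l)}S_A$ derivatives of order at most $l-l'$ of the ${}^{(l')}S_A$ with $l'<l$. The coefficients do not depend on $A$. The columns therefore change by a unipotent matrix, and the determinant is invariant.

Its part of lowest degree is obtained by replacing each ${}^{(l)}S_A$ by its term linear in $h_l$. This part is nonzero. Indeed, the derivatives of order less than $2L$ of the series $\tau,\Box^L\tau,\Box^{2L}\tau,\dots$ can be prescribed independently, because $\Box^L$ maps the series vanishing to order $2L$ onto all series. Thus
\begin{equation}
d=\sum_{l=1}^n\binom{J+n-l+m}{m},\qquad w=\sum_{l=1}^nl\binom{J+n-l+m}{m},
\end{equation}
and $w/d\to(n+1)/2$ as $J\to\infty$.
\end{proof}

\section{Summary and Discussions}
\label{sec:summary}

We have reduced the local gauge invariance of second-order perturbations to the action (\ref{eq:residual}) of the Killing algebra, and we have decided when the invariants are generated in bounded order. No decomposition of the linear perturbation was assumed.

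These results have three consequences for the framework of Ref.~\cite{N05}. First, where the background has no local Killing vector, its variables can be chosen local and they give all local invariants. Second, where it has one, no quantity of order two that depends on $h_2$ is both local and invariant. This applies to every second-order curvature that depends on $h_2$, whatever local terms quadratic in $h_1$ are added to it. Local invariants containing $h_2$ do exist, but the first of them has order between $s+2$ and $\dim\kk+2$. Third, when $s\ge2$, no finite list of invariant fields and their derivatives generates all local invariants. The classifications of Refs.~\cite{Kh,AB,AABKW} therefore cannot be extended to second order with finitely many generators. On Kerr, the infinite family (\ref{eq:kerr}) takes their place.

Our statements concern polynomial invariants of the metric perturbation at a point. They do not restrict nonlocal variables, or variables that are invariant only under gauge transformations obeying boundary conditions. We have not included independent matter fields.

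Two questions remain open. The bounds in Theorem~\ref{thm:main}(a) agree when no Killing vector vanishes at $o$, as on Kerr, but we have not found the exact threshold on backgrounds with isotropy. We also do not know whether the time derivatives in Theorem~\ref{thm:kerr}(b) can be omitted. This would require the invariants of the two-dimensional additive group on sums of the $W_\delta$ with different $\delta$. For recent work on Hilbert's fourteenth problem for this group, see Ref.~\cite{Ga2}.

\appendix

\section{Formal solutions and their symbols}
\label{app:formal}

Here we prove Lemma~\ref{lem:symbol}. A superscript $\vee$ denotes the space of local linear functionals, filtered by the number of derivatives. We shall choose $\kk$-stable spaces $\cS_0$ of tensors and $\cX_0$ of vectors such that
\begin{equation}
\label{eq:kernel}
V=\cS_0/\Lie_{\cX_0}g,\qquad N=\ker(\cS_0^\vee\to\cX_0^\vee).
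\end{equation}
On the graded spaces, $\Lie_K$ acts by its symbol $K^a(o)k_a$. Off shell we take all tensors and all vectors. The graded spaces are then free $\cR$-modules of ranks $m(m+1)/2$ and $m$.

In the vacuum case put
\[
Lh_{ab}=\Box h_{ab}+2R_{acbd}h^{cd},\qquad (Ch)_a=\nabla^b\big(h_{ab}-\tfrac12g_{ab}h^c{}_c\big).
\]
The standard identities are
\begin{equation}
\cE'h=-\tfrac12Lh+\tfrac12\Lie_{Ch}g,\qquad C\Lie_\xi g=(\Box+\Lambda)\xi,\qquad CL=(\Box+\Lambda)C .
\end{equation}
The flat wave operator $\Box_0$ at $o$ maps the homogeneous polynomials of degree $j+2$ onto those of degree $j$. So an operator with principal part $\Box$ is onto on series. Moreover, every homogeneous \emph{harmonic} polynomial, meaning one annihilated by $\Box_0$, is the lowest term of a series in its kernel. It follows that (\ref{eq:kernel}) holds with
\[
\cS_0=\ker L\cap\ker C,\qquad \cX_0=\ker(\Box+\Lambda).
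\]
The harmonic polynomials are dual to $\cR$, so $\operatorname{gr}\cX_0^\vee$ is free of rank $m$.

Let $C_0$ be the flat principal part of $C$. Up to trace reversal, its transpose on harmonic polynomials is the map of free $\cR$-modules
\begin{equation}
\sigma:\ \xi_a\mapsto t_{ab}=k_{(a}\xi_{b)} .
\end{equation}
In any basis, and with no summation,
\begin{equation}
\label{eq:inverse}
k_a^2\,\xi_b=2k_at_{ab}-k_bt_{aa}.
\end{equation}
Thus $\sigma$ is injective. Dually, $C_0$ maps the harmonic tensors of degree $j+1$ onto the harmonic vectors of degree $j$.

Suppose that $Lh=T$ and $CT=0$. Then $(\Box+\Lambda)Ch=0$, so the lowest term of $Ch$ is harmonic, say of degree $j$. We can remove this term by subtracting from $h$ an element of $\ker L$ that begins in degree $j+1$. Iterating, we achieve $Ch=0$. This has two consequences. First, every $T$ with $CT=0$ lies in the image of $\cE'$. The Bianchi identity gives $C\cE''(h,h)=0$ for $h\in\cS$, which proves (iii). Second, every homogeneous harmonic tensor annihilated by $C_0$ is the lowest term of an element of $\cS_0$. Hence
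\begin{equation}
\operatorname{gr}\cS_0^\vee\cong\operatorname{coker}\sigma .
\end{equation}

This module has rank $m(m-1)/2$, and it is torsion-free. To see the latter, let $\xi$ have entries in the fraction field of $\cR$, and suppose that $\sigma(\xi)$ has entries in $\cR$. By (\ref{eq:inverse}), $k_1^2\xi_b$ and $k_2^2\xi_b$ lie in $\cR$. In an orthonormal basis, $\cR$ is free over $\R[k_1,\dots,k_{m-1}]$, and therefore $\xi_b\in\cR$.

A finitely generated torsion-free module over a domain embeds in a free module. In both cases, then, $\operatorname{gr}N\subset\operatorname{gr}\cS_0^\vee$ embeds as claimed in (i). Also, $\operatorname{gr}\cS_0^\vee$ has larger rank than $\operatorname{gr}\cX_0^\vee$, since $m\ge4$. The map in (\ref{eq:kernel}) raises the filtration by at most one, so counting dimensions at high degree gives $N\neq0$. This proves (i).

For (ii), put $z_\alpha=K_\alpha^a(o)k_a$. We claim that both graded modules are free over $\R[z_1,z_2]$. Off shell this is clear. In vacuum, the subspace $z_1=z_2=0$ has dimension $m-2\ge2$, so it is not totally null in Lorentzian signature. Hence $z_1,z_2$ is a regular sequence in $\cR$, and $\cR$ is free over $\R[z_1,z_2]$.

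The ring $\cR/(z_1,z_2)$ is a polynomial ring in at least two variables modulo one quadratic form. It therefore contains a linear form that is not a zero divisor. By (\ref{eq:inverse}), $\sigma$ remains injective over this ring. So $\operatorname{Tor}_1^{\R[z_1,z_2]}(\operatorname{coker}\sigma,\R)=0$, and the graded module $\operatorname{coker}\sigma$ is free. This proves the claim.

Lifting homogeneous bases shows that $\cS_0^\vee$ and $\cX_0^\vee$ are free over $\R[K_1,K_2]$. This ring has global dimension two, so the kernel (\ref{eq:kernel}) of a map between free modules is projective. \qed

\section{Invariants of the two-dimensional additive group}
\label{app:additive}

Let $W_q$ and $G$ be as in (\ref{eq:W}) and (\ref{eq:G}). Let $w_1,\dots,w_{2j+1}$ be a basis of $W_j$. For $0\le j\le q$, consider the determinants
\begin{equation}
\label{eq:hankel}
\det\big(\iota_A(w_l)\big)_{1\le A,l\le2j+1}\in\Sym(W_q^{\oplus d}),
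\end{equation}
where each $\iota_A:W_j\to W_q^{\oplus d}$ is multiplication by a $d$-tuple of forms of degree $q-j$.

\begin{lemma}
\label{lem:additive}
\begin{enumerate}
\item[(i)] The $G$-invariant polynomial functions on $W_2^{\oplus d}$ form a finitely generated algebra.
\item[(ii)] For $q\ge1$, the algebra $\Sym(W_q^{\oplus d})^G$ is generated by the determinants (\ref{eq:hankel}).
\end{enumerate}
\end{lemma}

Part (i) applies to (\ref{eq:one}) because $G$ sends $q_Ax+l_Ay\in W_2$ to $(q_A+c\,l_A)x+l_Ay$.

\begin{proof}
We may work over $\C$. We use the transfer principle of Grosshans \cite{Gr}. Let $\Gamma=SL(W_q)\times SL(W_{q+1})$ act on $Z=\operatorname{Hom}(W_q,W_{q+1})^{\oplus2}$. Let $\zeta\in Z$ be the pair of multiplications by $z_1$ and $z_2$.

We first compute the stabilizer of $\zeta$. Suppose that a linear map $\gamma:S^a\to S^b$ satisfies $z_2\gamma(z_1v)=z_1\gamma(z_2v)$ for all $v\in S^{a-1}$. Then $z_2^a\gamma(z_1^a)=z_1^a\gamma(z_2^a)$, and $\gamma$ is multiplication by a form of degree $b-a$. Applying this to each block, we see that an element of the stabilizer acts by $x\to t_1x$, $y\to t_2y+c(z)x$. The determinant conditions are
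\[
t_1^{q+1}t_2^{q}=t_1^{q+2}t_2^{q+1}=1 ,
\]
and they force $t_1=t_2=1$. So the stabilizer is $G$. The orbit of $\zeta$ has dimension
\begin{equation}
(2q+1)^2+(2q+3)^2-4=2(2q+1)(2q+3)=\dim Z ,
\end{equation}
and hence it is open.

The complement of this orbit contains no hypersurface. Indeed, $\Gamma$ is connected and has no nontrivial characters, so the equation of such a hypersurface would be a nonconstant invariant, which is impossible when there is a dense orbit. Let $\mathcal U$ be any finite-dimensional $\Gamma$-module. A $G$-invariant polynomial on $\mathcal U$ extends to a $\Gamma$-invariant regular function on $\Gamma\zeta\times\mathcal U$. It then extends to $Z\times\mathcal U$, because the complement has codimension at least two. Restriction to $\zeta$ is therefore an isomorphism
\begin{equation}
\label{eq:transfer}
\C[Z\times\mathcal U]^\Gamma\cong\C[\mathcal U]^G .
\end{equation}
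Taking $q=1$ and $\mathcal U=W_2^{\oplus d}$, we obtain (i) from Hilbert's finiteness theorem for the reductive group $\Gamma$.

For (ii), take $\mathcal U=(W_q^*)^{\oplus d}$. Then $Z\times\mathcal U$ is the representation space of a quiver with one source $W_q$, two arrows to $W_{q+1}$, and $d$ arrows to $\C$. We use the following theorem (Ref.~\cite{SV}, Theorem~2.3 and its proof; see also Ref.~\cite{DZ}). For a quiver in which every vertex is a source or a sink, the invariants of the product of the special linear groups are spanned by determinants of square block matrices. These matrices map a sum of copies of the source spaces to a sum of copies of the sink spaces, and each block is a linear combination of arrows.

By (\ref{eq:transfer}), the $G$-invariants are thus spanned by the determinants of maps
\begin{equation}
(\Theta,\Psi):\ W_q^{\oplus a}\to W_{q+1}^{\oplus b}\oplus\C^{c}.
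\end{equation}
Here $\Theta$ is a fixed $b\times a$ matrix of linear forms in $z_1,z_2$, and the blocks of $\Psi$ are linear combinations of the $d$ covectors. The determinant vanishes unless $\Theta$ is onto. In that case it is a constant multiple of the determinant of $\Psi$ restricted to $\ker\Theta$.

The kernel of $\Theta:\C[z_1,z_2]^a\to\C[z_1,z_2]^b$ is a free graded module, by Hilbert's syzygy theorem. Let $v_i$ be a homogeneous basis, of degrees $e_i\ge0$. Then the kernel of $\Theta$ on $W_q^{\oplus a}$ is
\[
\bigoplus_iW_{q-e_i}\,v_i .
\]
On the summand $W_{q-e_i}v_i$, each row of $\Psi$ is a map $\iota_A$ of the kind used in (\ref{eq:hankel}), with $j=q-e_i$. Laplace expansion along these summands expresses the determinant as a sum of products of determinants (\ref{eq:hankel}). Since (\ref{eq:hankel}) is multilinear in the $\iota_A$, real forms suffice for real invariants.
\end{proof}

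\end{document}
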